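\documentclass[preprint,onecolumn,amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Quasi-stationary finite-size corrections: the subcritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the quasi-stationary lifetime $\tau_L$ of the contact
process on a periodic lattice of side $L$ approaches its infinite-size
limit $\tau$. For every subcritical infection rate and every dimension
$d$, we prove that $1/\tau_L-1/\tau$ is asymptotic to a positive multiple
of $L^{-(d-1)/2}e^{-L/\xi}$, and we identify the amplitude and the length
$\xi$. Up to powers of $\tau L$, the exponential law holds uniformly as
the critical point is approached. It also bounds the corrections to the
order parameter and to the whole quasi-stationary distribution.
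\end{abstract}

\maketitle

\section{Introduction}

The contact process (CP) \cite{harris,liggett} is the standard example of
a phase transition into an absorbing state \cite{marro,hinrichsen}. On a
finite lattice its activity always dies out, so that its long-time
behavior is described by the {\it quasi-stationary} (QS) distribution,
obtained by conditioning on survival. To extract critical properties from
this distribution one must know how it depends on the size of the lattice.

De Oliveira and Dickman applied their QS simulation method \cite{qssim} to
the subcritical CP on rings of up to $L=2560$ sites \cite{source}. They
tested finite-size scaling of the lifetime and of the order parameter.
Estimating the infinite-size lifetime from plots against $1/L$, they found
$\nu_{||}=1.735(9)$, consistent with the more precise series value
\cite{jensen}. The law by which a finite ring approaches the limit, which
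controls the finite-size bias of such an estimate, was not determined.

On the infinite lattice the subcritical QS state is well understood.
Following work in discrete time \cite{fkm}, Sturm and Swart \cite{ss}
proved convergence of the process seen from a typical occupied site, and
Andjel {\it et al.} \cite{aegr} proved convergence of the conditioned
process modulo translations. Uniqueness of its QS distribution was shown
in \cite{agr}. Recent calculations for the Domany--Kinzel automaton on open
chains find a localized QS cluster, whose equal-time correlations decay
exponentially on a length that scales with the exponent $\nu_\perp$
\cite{lhk}. To our knowledge, neither the rate nor the amplitude of the
finite-size correction on a periodic lattice has been found.

Here we obtain both, throughout the subcritical phase and in all
dimensions. The correction arises when the cluster splits into two
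branches that meet again on the far side of the lattice. This is the
mechanism of the ``$\mu$-term'' in L\"uscher's formula for finite-volume
mass shifts, which he derived to all orders of perturbation theory for
massive quantum fields \cite{luscher} (see also \cite{km}). Our proof uses
no expansion in the infection rate. It rests on two exact identities, one
comparing the periodic and infinite lattices, the other expressing QS
correlations through two {\it independent} contact processes.

Section II defines the model and its characteristic scales. In Sec.~III we
state and prove the results, and Sec.~IV is a summary.

\section{Background}

Consider a Markov process with an absorbing state. A probability
distribution $\overline p$ on the other states is quasi-stationary if the
process started from $\overline p$ gives these states the weights
$e^{-t/\tau}\overline p$ at time $t$. The constant $\tau$ is the {\it
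lifetime}, and $1/\tau$ is the probability flux into the absorbing state.
When the nonabsorbing states form a finite irreducible class,
$\overline p$ exists and is unique.

\subsection{The contact process}

The state of the CP is the finite set $\eta_t$ of occupied sites, in
$\Z^d$ or in the torus $(\Z/L\Z)^d$, $L\geq3$. Each particle dies at unit
rate and tries to occupy each neighboring site at rate $b=\lambda/2d$. On
either lattice the generator is
\begin{equation}
Qf(A)=\sum_{x\in A}\Big\{f(A\setminus x)-f(A)
+b\sum_{y\sim x}[f(A\cup y)-f(A)]\Big\},
\end{equation}
and we always take $f(\emptyset)=0$. Write $\eta^A_t$ for the process
started from $A$. In the graphical construction \cite{liggett} it is
additive, $\eta_t^A=\bigcup_{a\in A}\eta_t^a$, and self-dual,
$P(\eta^A_t\cap A'\neq\emptyset)=P(\eta^{A'}_t\cap A\neq\emptyset)$. It is
dominated by a branching random walk. This makes the finite-time moments
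used below finite, and justifies Dynkin's formula for functions bounded by
a multiple of the particle number $|A|$.

On the torus, $\langle\cdot\rangle_L$ denotes the QS average, $\rho_L$ the
order parameter (the density), and $N_L=L^d\rho_L$ the mean particle
number. The decay rate $\alpha_L=1/\tau_L$ equals the QS probability that
exactly one site is occupied, so $\alpha_L\leq1$. On $\Z^d$,
$\langle\cdot\rangle$ denotes the average over the limiting shape of the
surviving cluster \cite{ss,aegr}, and $N=\langle|A|\rangle$. Its pair
correlation function is
\begin{equation}
g(r)=N^{-1}\big\langle|A\cap(A-r)|\big\rangle .
\end{equation}
For vectors, $|x|$ is the $\ell^1$ norm and $\|x\|$ the maximum norm.

\subsection{Characteristic scales}

On $\Z^d$ let $G_t(x)=P(x\in\eta^0_t)$, and for $\theta\in\mathbb R^d$ put
\begin{equation}
\chi_t(\theta)=\sum_xe^{\theta\cdot x}G_t(x),\qquad
\alpha(\theta)=-\lim_{t\to\infty}t^{-1}\ln\chi_t(\theta).
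\end{equation}
Additivity gives $\chi_{t+s}\leq\chi_t\chi_s$, so the limit exists, and
the Markov property gives $G_t(x)^n\leq G_{nt}(nx)$. Hence
\begin{equation}
\chi_t(\theta)\geq e^{-\alpha(\theta)t},\qquad
G_t(x)\leq e^{-\theta\cdot x-\alpha(\theta)t}.
\label{basic}
\end{equation}
The function $\alpha(\theta)$ is concave, has the symmetries of the
lattice, and satisfies
$1-2b\sum_i\cosh\theta_i\leq\alpha(\theta)\leq1$. We abbreviate
$\alpha=\alpha(0)=1/\tau$. It is known that $\alpha>0$ for every
$\lambda<\lambda_c$ \cite{bg,swart}, and we assume $0<\lambda<\lambda_c$
from now on.

By Eq.~(\ref{basic}), $\alpha(se_1)\to-\infty$ as $s\to\infty$. There are
therefore unique positive lengths $\xi_\perp$ and $\xi=1/\kappa$ such that
\begin{equation}
\alpha(e_1/\xi_\perp)=0,\qquad 2\alpha(\kappa e_1)=\alpha .
\label{kappa}
\end{equation}
The first is the usual correlation length, since
$\sum_xe^{sx_1}\int_0^\infty G_t(x)\,dt$ is finite precisely when
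$|s|<1/\xi_\perp$. The second equation says that two branches, drawn in
opposite directions, together decay as fast as one undisturbed cluster.
Lemma~1 below shows that $\alpha(\theta)$ is analytic and strictly concave,
which implies
\begin{equation}
\xi_\perp<\xi<2\xi_\perp .
\label{lengths}
\end{equation}
It also shows that, with $\theta^*=\kappa e_1$, the quantities
\begin{equation}
Z(\theta)=\lim_{t\to\infty}e^{\alpha(\theta)t}\chi_t(\theta),\qquad
v=-\partial_1\alpha(\theta^*),\qquad D=-\partial_2^2\alpha(\theta^*)
\end{equation}
exist and are positive. (For $d=1$, $D$ plays no role.) Finally, set
\begin{equation}
\psi(L)=\frac1{2v}\left(\frac{v}{2\pi DL}\right)^{(d-1)/2}e^{-L/\xi}.
\end{equation}

\section{Analytical results}

Our main result is the exact asymptotic form of the correction to the
lifetime. The symbol $\sim$ means that the ratio tends to one.

\begin{theorem}
For every $d\geq1$ and $0<\lambda<\lambda_c$, as $L\to\infty$,
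\begin{align}
\frac1{\tau_L}-\frac1\tau&\sim d\,Z(0)\,Z(\theta^*)^2\,\Gamma^2\,\psi(L),
\label{main}\\
g(Le_1)&\sim Z(\theta^*)^2\,\Gamma\,\psi(L).
\label{pair}
\end{align}
Here $\Gamma\in[\alpha/N,1+\lambda]$ is the infinite-lattice average given
in Eq.~(\ref{Gamma}).
\end{theorem}

Measurements of $\nu_{||}$ require, in addition, control that does not
deteriorate as $\lambda\to\lambda_c$. Let $\pi$ be the projection of $\Z^d$
onto the torus.

\begin{theorem}
Fix $d\geq1$ and $\lambda_0>0$. There is a constant $K=K(d,\lambda_0)$ such
that, for all $\lambda_0\leq\lambda<\lambda_c$ and all $L\geq3$,
\begin{align}
(\tau L)^{-K}e^{-L/\xi}\leq1-\tau_L/\tau&\leq(\tau L)^Ke^{-L/\xi},
\label{unif}\\
|L^d\rho_L-N|&\leq(\tau L)^Ke^{-L/\xi},
\label{unifrho}\\
|\langle\phi\rangle_L-\langle\phi\circ\pi\rangle|&\leq(\tau L)^Ke^{-L/\xi},
\label{unifphi}
\end{align}
for every translation-invariant observable $\phi$ on the torus with
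$|\phi|\leq1$.
\end{theorem}

Thus $\tau_L$ contains no term in any power of $1/L$. A straight line in
$1/L$ through sizes $L$ and $2L$ has the intercept
\[
2\tau_{2L}-\tau_L=\tau+[1+o(1)](\tau-\tau_L).
\]
It overshoots by as much as the smaller lattice undershoots, and is
asymptotically worse than $\tau_{2L}$ alone.

We show below that $\xi\leq C\tau$. All the errors in Theorem~2 are
therefore at most $e^{-L/2\xi}$ once $L\geq K'\xi\ln(2\tau)$, with
$K'=K'(d,\lambda_0)$. Suppose that $\tau=|\Delta|^{-\nu_{||}+o(1)}$ and
$\xi_\perp=|\Delta|^{-\nu_\perp+o(1)}$, where
$\Delta=(\lambda-\lambda_c)/\lambda_c$. Then, by Eq.~(\ref{lengths}), for
any $\epsilon>0$ the sizes $L\geq|\Delta|^{-\nu_\perp-\epsilon}$ reproduce
$\tau$ and $N$ with errors smaller than every power of $|\Delta|$.

We first describe a single cluster and derive the two identities. We then
prove Theorem~2, which is used in the proof of Theorem~1.

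\subsection{A single cluster}

Let $\mathcal P$ be the collection of finite subsets of $\Z^d$ that contain
the origin; $B$ and $B'$ denote its elements. For $z\in\mathbb C^d$ define
a complex measure on $\mathcal P$ by
\begin{equation}
\mu^A_{t,z}(F)=\E\sum_{x\in\eta^A_t}e^{z\cdot x}F(\eta^A_t-x).
\end{equation}
At $z=0$ this is the view from a typical occupied site studied in
\cite{ss}. We need it with an exponential tilt, and we use the operator
method familiar from Ornstein--Zernike theory \cite{civ}. Norms of measures
are total variation norms.

\begin{lemma}
Fix $\theta\in\mathbb R^d$ and a finite nonempty set $A$.

(a) In a complex neighborhood of $\theta$ there are analytic functions
$\alpha(z)$ and $H_z(A)$, and an analytic family of measures $m_z$ of total
mass one, independent of $A$, such that for some $C,\delta>0$,
\[
\|\mu^A_{t,z}-e^{-\alpha(z)t}H_z(A)m_z\|\leq Ce^{-[\alpha(\theta)+\delta]t}.
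\]
Moreover $H_\theta(A)>0$, and $m_\theta$ is a probability measure with
$m_\theta(|B|)<\infty$.

(b) If $k\in\mathbb R^d\setminus2\pi\Z^d$, then for some $C,\delta>0$,
$\|\mu^A_{t,z}\|\leq Ce^{-[\alpha(\theta)+\delta]t}$ in a neighborhood of
$z=\theta+ik$.

(c) The Hessian of $\alpha(\cdot)$ at $\theta$ is negative definite.
\end{lemma}

{\it Proof.} A particle born on a vacant site is a child of the particle
that created it, so each particle has exactly one ancestor at time zero.
Define
\[
T_t(z)F(B)=\E{\sum_x}'e^{z\cdot x}F(\eta^B_t-x),
\]
where the sum is over the particles at time $t$ whose ancestor is at the
origin. By the Markov property $T_t(z)$ is a semigroup, and
\begin{equation}
\mu^A_{t,z}(F)=\sum_{a\in A}e^{z\cdot a}\,T_t(z)F(A-a).
\label{muT}
\end{equation}
We let it act on the Banach space with norm $\sup|F|/V$, where
$V(B)=\sum_{y\in B}e^{\epsilon|y|}$ and $\epsilon>0$ is chosen below.

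A descendant of the origin lies in $\eta^0_t$. Any site of $\eta_t^B$ lies
in $\eta^0_t$, or in $\eta^a_t\setminus\eta^0_t$ for some
$a\in B\setminus0$. In the latter case its infection path avoids the
space-time cluster of the origin. Conditioning on that cluster gives
\[
P(x\in\eta^0_t,\ y\in\eta^a_t\setminus\eta^0_t)\leq G_t(x)G_t(y-a).
\]
Since $|y-x|\leq|x|+|y-a|+|a|$, it follows that
\begin{equation}
T_t(\theta)V\leq C_t+\gamma_tV,\qquad
\gamma_t=\sum_xG_t(x)e^{\theta\cdot x+\epsilon|x|}\sum_yG_t(y)e^{\epsilon|y|},
\label{drift}
\end{equation}
where $C_t=\E\sum_{x,y\in\eta^0_t}e^{\theta\cdot x+\epsilon|y-x|}<\infty$.
This holds for every real $\theta$, so $T_t(z)$ is bounded, locally
uniformly in $(t,z)$, and entire in $z$.

Now $e^{\epsilon|x|}\leq\sum_{s\in\{\pm1\}^d}e^{\epsilon s\cdot x}$, and
$\alpha(\cdot)$ is continuous. The decay rate of $\gamma_t$ is therefore at
least $\alpha(\theta)+\alpha-o(1)$ as $\epsilon\to0$. Because $\alpha>0$,
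we can fix $\epsilon$ and $t_0$ with
$\gamma_{t_0}<e^{-\alpha(\theta)t_0}$. Write $T_k=T_{t_0}(\theta+ik)$. The
sets $\{V\leq M\}$ are finite. By Eq.~(\ref{drift}), $T_k$ is thus the sum
of a finite-rank operator and an operator of norm at most
$\gamma_{t_0}+C_{t_0}/M$. Its essential spectral radius is at most
$\gamma_{t_0}$.

Let $r_0$ be the spectral radius of $T_0$. Since
$T_t(\theta)1(\{0\})=\chi_t(\theta)$, we have
$r_0\geq e^{-\alpha(\theta)t_0}>\gamma_{t_0}$. As $T_0$ is positive, $r_0$
is a pole of its resolvent \cite{schaefer}. The leading Laurent coefficient
is a norm limit of nonnegative matrices. Its columns and rows yield an
eigenfunction $\varphi\geq0$ and an eigenmeasure $m\geq0$ with
$m(V)<\infty$.

From any $B$, the process can reach any $B'+x$ in time $t_0$ with positive
probability, with all particles descending from the origin. Hence $\varphi$
and $m$ are strictly positive, and the pole is simple because
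$m(\varphi)>0$. Suppose $T_kF=\zeta F$ with $F\neq0$ and $|\zeta|\geq r_0$.
Integrating $|\zeta||F|\leq T_0|F|$ against $m$ forces equality. So $F$
vanishes nowhere, and $e^{ik\cdot x}F(B')$ has the same phase for all $x$
and $B'$. This means that $k\in2\pi\Z^d$ and $\zeta=r_0$, and that the
eigenspace is one-dimensional. Thus $r_0$ is a simple dominant eigenvalue of
$T_0$, while $T_k$ has spectral radius less than $r_0$ for
$k\notin2\pi\Z^d$.

Analytic perturbation theory \cite{kato} now gives, near $\theta$, an
analytic rank-one spectral projection $\varphi_z\otimes m_z$, normalized by
$m_z(1)=1$, and a uniform spectral gap. The semigroup commutes with this
projection. It acts on its range by a continuous multiplicative function of
$t$, that is, by an exponential. Applying it to the constant function at
$B=\{0\}$ identifies the rate, for real $z$, with $\alpha(z)$. Statements
(a) and (b) follow from Eq.~(\ref{muT}) and the upper semicontinuity of the
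spectrum.

For (c), note that the diagonal entry of $T_k$ at $B=\{0\}$ is
$\sum_xp(x)e^{ik\cdot x}$ with all $p(x)>0$. For small $k$ its modulus is
at most $\sum_xp(x)-c\,k^2$. Take absolute values in the eigenvalue equation
for $\varphi_{\theta+ik}$, retain this gain, and integrate against $m$. The
result is $|e^{-\alpha(\theta+ik)t_0}|\leq r_0-c'k^2$ with $c'>0$, which
proves (c). \hfill$\square$

We record some consequences. The number $\mu^A_{t,0}(B)$ is the probability
that $\eta^A_t$ is a translate of $B$. Part (a) therefore recovers the known
convergence of the conditioned shape, with
\begin{equation}
\Big\langle\sum_{x\in A}F(A-x)\Big\rangle=Nm_0(F),\qquad
N=\frac1{m_0(1/|B|)}\leq m_0(|B|).
\label{palm}
\end{equation}
In particular $g(r)=m_0(r\in B)$. The limit is quasi-stationary with
lifetime $\tau$. So $\langle Qf\rangle=-\alpha\langle f\rangle$ for bounded
translation-invariant $f$, and $m_0(B=\{0\})=\alpha/N$.

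Next, $Z(\theta)=H_\theta(\{0\})=Z(-\theta)$; we set
$H_\theta(\emptyset)=0$. By duality,
\[
\mu^{A\cup0}_{t,\theta}(1)-\mu^A_{t,\theta}(1)
=\sum_xe^{\theta\cdot x}P(0\in\eta^x_t,\ \eta^x_t\cap A=\emptyset)
=\mu^{\{0\}}_{t,-\theta}(B\cap A=\emptyset),
\]
and letting $t\to\infty$ gives
\begin{equation}
H_\theta(A\cup0)-H_\theta(A)=Z(\theta)\,m_{-\theta}(B\cap A=\emptyset).
\label{dual}
\end{equation}

Put $h=H_0/Z(0)$, which is the eigenfunction used in \cite{ss}. It is the
limit of $e^{\alpha t}\E|\eta^A_t|/Z(0)$. Hence it is translation invariant
and subadditive, equals one on singletons, and satisfies $Qh=-\alpha h$.
Letting $t\to\infty$ in $1=e^{\alpha t}\mu^{\{0\}}_{t,0}(h/|B|)$ shows that
\begin{equation}
\langle h\rangle=N/Z(0).
\label{hmean}
\end{equation}

On the torus, let $h_L(S)$ be the QS probability that $S$ contains a
particle, divided by $\rho_L$. Duality gives $Qh_L=-\alpha_Lh_L$. If $m^L$
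is the QS distribution conditioned on the origin being occupied, then
\begin{equation}
\begin{aligned}
h(S\cup x)-h(S)&=m_0\big(B\cap(S-x)=\emptyset\big),\\
h_L(S\cup x)-h_L(S)&=m^L\big(B\cap(S-x)=\emptyset\big).
\end{aligned}
\label{incr}
\end{equation}
For $x\notin S$ these increments lie in $[\alpha/N,1]$ and
$[\alpha_L/N_L,1]$, respectively. Both functions lie between $1$ and $|S|$
on nonempty sets.

\subsection{Two identities}

Suppose that $n\geq2$ particles occupy the same site $x$ of a set $S$. No
single death can vacate $x$, and births from $x$ are $n$ times as frequent.
The generator therefore acquires the extra term
\begin{equation}
w^{(n)}_xf(S)=f(S)-f(S\setminus x)+(n-1)\,b\sum_{y\sim x}[f(S\cup y)-f(S)].
\end{equation}
We write $w_x=w_x^{(2)}$. Multiple occupancy arises in two ways.

First, project a set $A\subset\Z^d$ onto the torus, and let $n_x$ be the
number of its points above $x$. For any function $f$ on subsets of the
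torus,
\begin{equation}
Q(f\circ\pi)=(Qf)\circ\pi+R_Lf,\qquad
R_Lf(A)=\sum_{x:\,n_x\geq2}w_x^{(n_x)}f(\pi A).
\label{proj}
\end{equation}
Taking $f=h_L$ and averaging over the infinite-lattice QS cluster, we obtain
\begin{equation}
\alpha_L-\alpha=\frac{\langle R_Lh_L\rangle}{\langle h_L\circ\pi\rangle}.
\label{id1}
\end{equation}
Every term of $R_Lh_L$ is nonnegative, so $\alpha_L\geq\alpha$.

Second, let $\eta_t$ and $\eta'_t$ be independent processes on $\Z^d$,
started from $A$ and $A'$. Their union evolves like a CP, except at sites
occupied in both. Set
\[
I(A,A')=h(A)+h(A')-h(A\cup A'),\qquad\omega(B,B')=w_0h(B\cup B').
\]
Then $0\leq I(A,A')\leq|A||A'|$, and $\alpha/N\leq\omega\leq1+\lambda$ by
Eq.~(\ref{incr}). Since $Qh=-\alpha h$,
\[
\frac d{dt}\big[e^{\alpha t}\E I(\eta_t,\eta'_t)\big]
=-e^{\alpha t}\,\E\sum_{x\in\eta_t\cap\eta'_t}\omega(\eta_t-x,\eta'_t-x).
\]
The bracket is at most $|A||A'|e^{\alpha t}\chi_t(0)^2$, which tends to zero.
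Therefore
\begin{equation}
I(A,A')=\int_0^\infty e^{\alpha t}\,
\E\sum_{x\in\eta_t\cap\eta'_t}\omega(\eta_t-x,\eta'_t-x)\,dt .
\label{id2}
\end{equation}
By Eq.~(\ref{incr}), $g(r)=I(\{0\},\{r\})$. Thus
\begin{equation}
\frac\alpha NJ(r)\leq g(r)\leq(1+\lambda)J(r),\qquad
J(r)=\int_0^\infty e^{\alpha t}\sum_xG_t(x)G_t(x-r)\,dt .
\label{gJ}
\end{equation}
The constant in Theorem~1 is the mean of $\omega$ for two oppositely tilted
branches:
\begin{equation}
\Gamma=\sum_{B,B'}m_{\theta^*}(B)\,m_{-\theta^*}(B')\,\omega(B,B').
\label{Gamma}
\end{equation}

\subsection{Uniform bounds}

We now prove Theorem~2. In this subsection positive constants depend only on
$d$ and $\lambda_0$. We write $X\preceq Y$ if $X\leq(\tau L)^KY$ for such a
constant $K$. Since $\tau L\geq3$, constant factors can be absorbed into
this notation.

We have $G_1(e_1)\geq c$, so Eq.~(\ref{basic}) gives $\kappa\leq C$. If
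$\kappa<1$, concavity gives
$\alpha/2\geq(1-\kappa)\alpha+\kappa\alpha(e_1)\geq\alpha-C\kappa$. Hence
\[
c/\tau\leq\kappa\leq C .
\]
For $0\leq s\leq1$, concavity also gives
$\alpha(\pm(1-s)\kappa e_i)\geq(1+s)\alpha/2$, so that
\begin{equation}
G_t(x)\leq\exp\big[-(1-s)\kappa\|x\|-(1+s)\alpha t/2\big].
\label{point}
\end{equation}
For $s\leq1/2$ we have
$(1-s)(\|x\|+\|x-r\|)\geq(1-2s)\|r\|+s\|x\|$, and therefore
\[
J(r)\leq C(s\alpha)^{-1}(s\kappa)^{-d}e^{-(1-2s)\kappa\|r\|}.
\]
The choice $s=1/(2+\kappa\|r\|)$ yields
\begin{equation}
g(r)\leq C[\tau(1+\|r\|)]^{d+1}e^{-\kappa\|r\|}.
\label{gup}
\end{equation}
With Eq.~(\ref{palm}) this implies $N\leq\sum_rg(r)\preceq1$ and
\begin{equation}
Y_L\equiv\langle|A|-|\pi A|\rangle\leq N\sum_{k\in\Z^d\setminus0}g(Lk)
\preceq e^{-\kappa L}.
\label{Y}
\end{equation}

{\it Lifetime, upper bound.} By Eq.~(\ref{incr}),
$R_Lh_L(A)\leq(1+\lambda)(|A|-|\pi A|)$. Equation~(\ref{id1}) then gives
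\begin{equation}
\alpha_L-\alpha\leq(1+\lambda)Y_L\preceq e^{-\kappa L}.
\label{up}
\end{equation}

{\it Lifetime, lower bound.} We use an argument of Simon's type
\cite{simon}. For $n\in\Z$ let
\[
S_n=\int_0^\infty e^{\alpha t/2}\sum_{x:\,x_1=n}G_t(x)\,dt=S_{-n}<\infty .
\]
If $j>n\geq0$, an infection path to the plane $x_1=j$ contains a step from
$x_1=n$ to $x_1=n+1$. The parts before and after this step occupy disjoint
time intervals. Summing over its place and time gives
$S_j\leq bS_nS_{j-n-1}$. If $bS_ne^{\kappa(n+1)}<1$ for some $n\geq0$,
iteration would make
\[
\sum_jS_je^{\kappa j}=\int_0^\infty e^{\alpha t/2}\chi_t(\theta^*)\,dt
\]
finite, contrary to Eq.~(\ref{basic}). For $n=\lfloor L/2\rfloor$ we
conclude that $S_n\geq ce^{-\kappa L/2}$.

When $x_1=n$, reflection shows that $G_t(x-Le_1)$ equals $G_t(x)$ or
$G_t(x+e_1)$. Both $G_{t+1}(x)$ and $G_{t+1}(x+e_1)$ are at least
$cG_t(x)$. Hence
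\[
J(Le_1)\geq c\int_0^\infty\sum_{x:\,x_1=n}\big[e^{\alpha t/2}G_t(x)\big]^2dt .
\]
By Eq.~(\ref{point}) with $s=1/2$, the part of $S_n$ outside the region
$t\leq M$, $\|x\|\leq M$ is at most $C\tau^de^{-cM/\tau}$. This is less than
$S_n/2$ if $M$ is a sufficiently large fixed power of $\tau L$. The
Cauchy--Schwarz inequality on that region gives
$J(Le_1)\succeq e^{-\kappa L}$. By Eq.~(\ref{gJ}),
$g(Le_1)\succeq e^{-\kappa L}$ as well.

Whenever $\pi$ is not injective on $A$ we have
$R_Lh_L(A)\geq\alpha_L/N_L\geq\alpha L^{-d}$. Also
$\langle h_L\circ\pi\rangle\leq N$. Equations~(\ref{id1}) and (\ref{palm})
therefore give, for any $M$,
\[
\alpha_L-\alpha\geq\frac{\alpha}{L^d}\,
m_0\!\left(\frac{1\{Le_1\in B\}}{|B|}\right)
\geq\frac{\alpha}{L^d(2M+1)^d}\Big[g(Le_1)-\sum_{\|r\|>M}g(r)\Big].
\]
Take $M$ to be a large fixed power of $\tau L$ again. By Eq.~(\ref{gup}) the
last sum is then at most $g(Le_1)/2$, so
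$\alpha_L-\alpha\succeq e^{-\kappa L}$. Since
$1-\tau_L/\tau=(\alpha_L-\alpha)/\alpha_L$ and
$1/\tau\leq\alpha_L\leq1$, this and Eq.~(\ref{up}) prove Eq.~(\ref{unif}).

{\it Order parameter and distribution.} Let $\phi$ be translation invariant
on the torus, with $\langle\phi\rangle_L=0$. Let $\sigma$ be the first time
at which exactly one site is occupied; it necessarily precedes extinction.
Stopping the martingale $e^{\alpha_Lt}h_L(\eta^S_t)$ at $\sigma$ and using
Fatou's lemma gives $\E e^{\alpha_L\sigma}\leq h_L(S)\leq L^d$. The
translation-invariant function
\[
u(S)=\E\int_0^\sigma e^{\alpha_Lt}\phi(\eta^S_t)\,dt
\]
thus satisfies $|u|\leq\tau L^d\max|\phi|$.

Conditioning on the first jump shows that $(Q+\alpha_L)u+\phi$ vanishes when
$|S|\geq2$. On singletons it is constant, and its QS average is zero. So it
vanishes there too. Equation~(\ref{proj}) now gives
\[
\langle\phi\circ\pi\rangle=\langle R_Lu\rangle
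-(\alpha_L-\alpha)\langle u\circ\pi\rangle .
\]
We have $|R_Lu(A)|\leq2(1+\lambda)(|A|-|\pi A|)\max|u|$. Together with
Eq.~(\ref{up}), this yields
\[
|\langle\phi\circ\pi\rangle|\leq3(1+\lambda)\,\tau L^d\,Y_L\max|\phi| .
\]
Subtracting the mean from a general observable and using Eq.~(\ref{Y})
proves Eq.~(\ref{unifphi}). The choice $\phi(S)=|S|/L^d$, with
$\langle|\pi A|\rangle=N-Y_L$, gives Eq.~(\ref{unifrho}). \hfill$\square$

For later use, take $\phi(S)=L^{-d}\sum_{x\in S}F(S-x)$ with $|F|\leq1$.
Then $L^d\langle\phi\rangle_L=N_Lm^L(F)$, while
$L^d\langle\phi\circ\pi\rangle$ differs from $Nm_0(F\circ\pi)$ by at most
$Y_L$. At fixed $\lambda$, therefore,
\begin{equation}
\|m^L-m_0\circ\pi^{-1}\|\to0\qquad(L\to\infty).
\label{mconv}
\end{equation}

\subsection{The pair correlation}

From here on $\lambda$ is fixed. Summing Eq.~(\ref{id2}) over translations
of $A'$ gives
\begin{equation}
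\hat I(z)\equiv\sum_re^{z\cdot r}I(A,A'+r)
=\int_0^\infty e^{\alpha t}\,(\mu^A_{t,z}\otimes\mu^{A'}_{t,-z})(\omega)\,dt .
\label{Ihat}
\end{equation}
This converges absolutely when $2\alpha({\rm Re}\,z)>\alpha$. By Lemma~1(b),
$\hat I$ continues analytically to a neighborhood of each point
$\theta^*+iq$ with $q\notin2\pi\Z^d$. By Lemma~1(a), near $\theta^*$,
\begin{equation}
\hat I(z)=\frac{H_z(A)H_{-z}(A')\,(m_z\otimes m_{-z})(\omega)}
{2\alpha(z)-\alpha}+\text{an analytic function}.
\end{equation}

Write $z=(z_1,ik)$ with $k\in[-\pi,\pi]^{d-1}$. At $\theta^*$, symmetry
makes the transverse gradient of $\alpha(\cdot)$ vanish, and makes its
transverse Hessian $-D$ times the identity. As $v>0$, for small $k$ the
denominator has a single nearby zero. It is simple and lies at
\[
z_1=\kappa(k)=\kappa+\frac{D}{2v}k^2+O(|k|^3).
\]
Fourier inversion reads
\[
I(A,A'+Le_1)=\int\frac{dk}{(2\pi)^{d-1}}\int_{s-i\pi}^{s+i\pi}
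\frac{dz_1}{2\pi i}\,\hat I(z_1,ik)\,e^{-z_1L},\qquad0<s<\kappa .
\]
We move the inner contour slightly to the right of $\kappa$; the horizontal
segments cancel by periodicity. For $k$ in a small neighborhood of zero we
cross the pole. For all other $k$, compactness allows a uniform, possibly
smaller, shift that meets no singularity. The shifted integrals are
$O(e^{-\kappa'L})$ with $\kappa'>\kappa$. The pole contributes
\[
[H_{\theta^*}(A)H_{-\theta^*}(A')\,\Gamma+O(|k|)]\,\frac{e^{-\kappa(k)L}}{2v}.
\]
Laplace's method for the integral over $k$ (absent when $d=1$) gives
\begin{equation}
I(A,A'+Le_1)=[H_{\theta^*}(A)H_{-\theta^*}(A')\,\Gamma+o(1)]\,\psi(L).
\label{Iasy}
\end{equation}
Taking $A=A'=\{0\}$ proves Eq.~(\ref{pair}).

Equation~(\ref{Iasy}) also describes the cluster near two distant occupied
sites. Put $r=Le_1$, $A_+=A\cup0$ and $A'_+=A'\cup0$. By Eq.~(\ref{incr}),
\begin{multline*}
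m_0\big(r\in B,\ B\cap A=\emptyset,\ (B-r)\cap A'=\emptyset\big)\\
=I(A_+,A'_++r)-I(A,A'_++r)-I(A_+,A'+r)+I(A,A'+r).
\end{multline*}
By Eqs.~(\ref{Iasy}), (\ref{dual}) and (\ref{pair}), this quantity divided by
$g(r)$ tends to
$m_{-\theta^*}(B\cap A=\emptyset)\,m_{\theta^*}(B\cap A'=\emptyset)$.
Inclusion-exclusion then gives, in every fixed finite window,
\begin{equation}
\text{law of }(B,B-Le_1)\text{ under }m_0(\,\cdot\mid Le_1\in B)
\ \longrightarrow\ m_{-\theta^*}\otimes m_{\theta^*}.
\label{local}
\end{equation}

\subsection{The amplitude}

It remains to evaluate Eq.~(\ref{id1}). By Eqs.~(\ref{incr}) and
(\ref{mconv}), $h_L(\pi A)\to h(A)$ for each $A$. Dominated convergence and
Eq.~(\ref{hmean}) show that the denominator tends to $N/Z(0)$. By
Eq.~(\ref{palm}), the numerator is $Nm_0(F_L)$, where
\[
F_L(B)=\frac{1\{n\geq2\}}{n}\,w_0^{(n)}h_L(\pi B),\qquad n=|B\cap L\Z^d| .
\]
Note that $0\leq F_L\leq1+\lambda$.

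Fix $\ell\geq1$ and let $\Lambda=[-\ell,\ell]^d$. For each of the $2d$ unit
lattice vectors $e$, let $\mathcal G_e$ be the event that $Le\in B$ and that
$B$ misses $Lk+\Lambda$ for all $k\neq0,e$. These events are disjoint. If
$n\geq2$ and none of them occurs, then $B$ contains two points whose
difference is $Lk+y$, with $|k|\geq2$ and $y\in\Lambda$. One of the two can
be taken to be $0$ or some $Le$. Equation~(\ref{palm}) implies
$m_0(x,x'\in B)\leq g(x'-x)$, so this exceptional event has probability at
most
\begin{equation}
(2d+1)\sum_{|k|\geq2}\,\sum_{y\in\Lambda}g(Lk+y).
\label{bad}
\end{equation}

The terms with $\|k\|\geq2$ sum to $O(e^{-3\kappa L/2})$, by Eq.~(\ref{gup}).
For the finitely many others we may assume $k_1=k_2=1$. The vector
$\theta=(\kappa-s)e_1+2se_2$ has $\alpha(\theta)=\alpha/2+vs+O(s^2)$, which
exceeds $\alpha/2$ for small $s>0$. Convergence of Eq.~(\ref{Ihat}) at
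$\theta$ gives $g(Lk+y)=O(e^{-(\kappa+s)L})$. Hence the sum (\ref{bad}) is
$o(g(Le_1))$.

On $\mathcal G_e$ we have $n=2$, and inside $\Lambda$ the set $\pi B$
coincides with $B\cup(B-Le)$. By Eq.~(\ref{incr}), replacing a set $S\ni0$
by $S\cap\Lambda$ changes $w_0h(S)$ by at most
\[
\epsilon_\ell=(1+\lambda)\,m_0\big(B\not\subset[1-\ell,\ell-1]^d\big),
\]
and $\epsilon_\ell\to0$ as $\ell\to\infty$. Using Eq.~(\ref{mconv}) as well,
\[
|w_0h_L(S)-w_0h(S\cap\Lambda)|\leq\epsilon_\ell+o(1),
\]
uniformly over subsets $S\ni0$ of the torus. Equation~(\ref{local}) and
lattice symmetry now give
\[
\limsup_{L\to\infty}
\left|\frac{m_0(F_L1_{\mathcal G_e})}{g(Le_1)}-\frac\Gamma2\right|
\leq\epsilon_\ell .
\]
Summing over $e$ and letting $\ell\to\infty$, we find
$m_0(F_L)\sim d\,\Gamma g(Le_1)$. Therefore
\begin{equation}
\frac1{\tau_L}-\frac1\tau\sim d\,Z(0)\,\Gamma\,g(Le_1),
\end{equation}
which with Eq.~(\ref{pair}) is Eq.~(\ref{main}). This completes the proof of
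Theorem~1. \hfill$\square$

\section{Summary}

We have found the exact leading finite-size correction to the QS lifetime of
the CP, for all subcritical infection rates and all dimensions. It is
proportional to the QS pair correlation across the lattice. It decays on the
length $\xi$ defined by $2\alpha(e_1/\xi)=\alpha(0)$, which lies strictly
between $\xi_\perp$ and $2\xi_\perp$. On a ring, $\tau-\tau_L$ is
asymptotically a pure exponential, and this form should replace
extrapolation in $1/L$. Our uniform bounds show that the lifetime, the
particle number and the QS distribution all attain their infinite-size
values once $L$ exceeds a constant times $\xi_\perp\ln(2\tau)$, with errors
exponentially small in $L/\xi$, however close $\lambda$ is to $\lambda_c$.

These results control the finite-size bias in measurements of $\nu_{||}$.
They do not give a new numerical value for it, nor do they prove that the
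critical exponents exist. The data collapse seen in \cite{source} for $L$ of
order $\xi$ also remains unproved, since in that regime the powers of
$\tau L$ in Theorem~2 dominate.

\end{document}
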